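\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}

\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\overline{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{One-point Hodge integrals without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\pagestyle{plain}
\setcounter{section}{-1}
\section{\bf{Introduction}}

Let $\M_{g,1}$ be the stack of stable one-pointed complex curves $(C,p)$ of
genus $g\geq 1$. It is nonsingular of dimension $3g-2$. Write $\LL$ for the
line bundle with fiber $T^*_{C,p}$ and $\E$ for the Hodge bundle, with fiber
$H^0(C,\omega_C)$. Put
$$\psi=c_1(\LL),\qquad \lambda_j=c_j(\E),\qquad
\Lambda_g(k)=\sum_{i=0}^g k^i\lambda_{g-i}.$$
The integrals of a power of $\psi$ against a single $\lambda$ class are the
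coefficients of the series
$$F(t,k)=1+\sum_{g\geq 1}t^{2g}\int_{\M_{g,1}}\frac{\Lambda_g(k)}{1-\psi}
=1+\sum_{g\geq1}\sum_{i=0}^g t^{2g}k^i
\int_{\M_{g,1}}\psi^{2g-2+i}\lambda_{g-i}.$$
Our purpose is to give a short classical proof of the main theorem of Faber and
Pandharipande [FP, Theorem 2].

\begin{tm}\label{main}
In $\Q[k][[t]]$,
$$F(t,k)=\Big(\frac{t/2}{\sin(t/2)}\Big)^{k+1}.$$
\end{tm}

Each of the earlier proofs known to us rests on a much larger theory. In [FP],
the dependence on $k$ is found from the virtual class of the space of stable
maps to $\proj^1$ and the virtual localization formula [GrP]. A second proof
combines a count of branched covers [SSV] with the ELSV formula, which is
itself proven by studying a completed Hurwitz space [ELSV] or by virtual
methods [GV], [NSS]. A third specializes the Mari\~no--Vafa formula [LLZ]. The
proof below uses no virtual class, no torus action, and no formula for Hurwitz
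numbers. It consists of two applications of the ordinary excess formula for a
section of a vector bundle.

The idea is to write the integrand, by Mumford's relation $c(\E)c(\E^*)=1$, as
a product:
\begin{equation}\label{factor}
\frac{\Lambda_g(k)}{1-\psi}=
\Lambda_g(k)\Lambda_g(1)\cdot\frac{c(\E^*)}{1-\psi}.
\end{equation}
For $m\geq 2$, the term of degree $g-2+m$ in the second factor is supported on
curves consisting of a line with \emph{at least} $m$ tails. The complementary
term in the first factor vanishes there unless there are \emph{at most} $m$
tails. So exactly $m$ tails occur. Each contributes a factor $k+1$, and the sum
over $m$ is an exponential. Hence $\log F$ is $k+1$ times a series in $t$
(Section 2). Hyperelliptic curves give the value at $k=-2$, which identifies the
series (Section 3).

Several ingredients come from earlier work. The section of $\E^*\otimes\LL$ used
in Section 2 and its zero locus were studied by Mumford [Mu]. They are used in
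[FP, \S3.1] to evaluate $\int\psi^{3g-2}$, which corresponds to our term $m=g$.
Arcara and Sato [AS] expressed $c_g(\E^*\otimes\LL)$ in boundary classes by
virtual localization. The closest precedent for Section 2 is Pandharipande's
paper [P]. There, a virtual class calculation for degree 1 stable maps produces
an exponential of the same integrals over nonsingular tails, and these
integrals are then evaluated by appeal to [FP]. The new point here is that
(\ref{factor}) produces the exponential directly on $\M_{g,1}$, so that it can
be used to prove Theorem \ref{main}. The evaluation at $k=-2$ by hyperelliptic
curves is due to [FP, \S3.2]. We prove it in full, with one parameter count in
place of the case analysis given there. The language of principal parts is
taken from [ELSV].

\section{\bf{Principal parts}}

\subsection{Standard facts}
Chow groups have $\Q$-coefficients, and fundamental classes are those of
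stacks. Apart from the existence of admissible double covers [HM], we use the
following facts.
\begin{enumerate}
\item[(i)] $c(\E)c(\E^*)=1$. In particular, $\lambda_g^2=0$ for $g>0$ [Mu].

\item[(ii)] The curves with a given dual graph form a nonsingular stratum of
$\M_{g,1}$. Its closure is the image of a finite gluing map
$$\xi:\prod_v\M_{g_v,n_v}\to\M_{g,1}.$$
The bundle $\xi^*\LL$ comes from the factor containing $p$, and
$\xi^*c(\E)=\prod_v c(\E_v)$. The normal bundle of $\xi$ is the sum, over the
nodes, of the tensor products of the tangent lines to the two branches [ACG].

\item[(iii)] $\int_{\M_{0,n}}\psi_1^{n-3}=1$ [ACG].

\item[(iv)] (Excess formula.) Let $Z$ be the zero scheme of a section of a rank
$r$ bundle $V$ on a nonsingular Deligne--Mumford stack $P$. Let $Y$ be an open
substack of $Z$ which is nonsingular, of pure codimension $m$ in $P$, with
normal bundle $N$. Then $c_r(V)$ is the push-forward of a class on $Z$ which
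restricts to $c_{r-m}(V-N)\cap[Y]$ on $Y$. Any two classes on $Z$ with this
restriction differ by a class on $Z\setminus Y$. See
[Fu, \S\S1.8, 6.3, 14.1], and [Vi] for stacks.
\end{enumerate}

\subsection{The obstruction section}\label{obs}
Let $\pi$ be the universal curve over $\M_{g,1}$, and let $d$ be 1 or 2. The
bundle of principal parts $J_d=\pi_*(\oh(dp)/\oh)$ is filtered by the order of
the pole, with quotients $\LL^{-1},\dots,\LL^{-d}$. A principal part comes from
a section of $\oh(dp)$ precisely when it is killed by the connecting map
$$J_d\to R^1\pi_*\oh=\E^*,$$
whose formation commutes with base change. On the bundle $P_d$ of lines in
$J_d$, this map defines a section of $\E^*\otimes\oh_{P_d}(1)$. Let $Z_d$ be the
zero scheme. A point of $Z_d$ is a stable curve $(C,p)$ with a nonconstant
function
$$f\in H^0(C,\oh(dp)),$$
taken up to scaling and adding constants. A tangent vector to $Z_d$ is a first
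order deformation of the same data.

Given $(C,p)$, let $X$ be the normalization of the component containing $p$, and
let $h$ be the genus of $X$. We recover $C$ by gluing connected \emph{pieces} to
$X$. These are the connected components of the union of the other irreducible
components, together with one point for each self-node of the component
containing $p$. A piece of arithmetic genus $\gamma$ glued to $r$ points of $X$
adds $\gamma+r-1$ to the genus, and this number is positive by stability. Hence
\begin{equation}\label{pieces}
\text{the number of pieces is at most } g-h.
\end{equation}
A piece with $r=1$ is a \emph{tail}. Every section of $\oh(dp)$ is constant on
every piece.

\section{\bf{Relations via simple poles}}

\subsection{The zero locus}
For $d=1$, we have $P_1=\M_{g,1}$, and $Z_1$ is the zero scheme of a section of
$\E^*\otimes\LL$. A nonconstant section $f$ of $\oh(p)$ restricts to an
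isomorphism $X\to\proj^1$, so no piece is glued to two points of $X$.
Conversely, if $X\cong\proj^1$ and all pieces are tails, a coordinate on $X$
with pole at $p$ extends to $C$ by constants. Therefore $Z_1$ is supported on
the strata of curves consisting of a line through $p$ with tails attached.

For $m\geq2$, let $Y_m$ be the union of those strata for which there are exactly
$m$ tails, all nonsingular. It is nonsingular of codimension $m$ in $\M_{g,1}$,
and is empty if $m>g$.

\begin{lm}\label{open}
$Y_m$ is an open substack of $Z_1$.
\end{lm}

\begin{proof}
Since $Y_m\subset Z_1$ is nonsingular, it suffices to show that the two have the
same tangent space at each point of $Y_m$. So we must show that a first order
deformation of $(C,p)$ to which $f$ lifts smooths no node.

Let $q$ be the node joining $X$ to a tail $T$. We may assume $f=0$ on $T$. At
$q$, the deformation has the formal equation $xy=\delta\epsilon$, where
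$\epsilon^2=0$, $\delta\in\com$, and $x$ and $y$ are coordinates on $X$ and $T$.
The lift of $f$ has the form
$$\phi(x)+\epsilon\, r(x,y),\qquad \phi(0)=0,\quad \phi'(0)\neq0.$$
On $T\setminus\{q\}$, the lift equals $\epsilon w$ for a regular function $w$.
Substituting $x=\delta\epsilon/y$ gives
$$w=\delta\,\phi'(0)/y+r(0,y).$$
The nonsingular curve $T$ has positive genus, so it carries no function with a
single simple pole. Hence $\delta=0$.
\end{proof}

\subsection{The exponential}
Let $a$ and $b$ be variables, and let $\Gamma_j$ be the component of
$\Gamma=\Lambda_g(a)\Lambda_g(b)$ of Chow degree $j$. By (i),
\begin{equation}\label{top}
\Gamma_{2g}=0,\qquad \Gamma_{2g-1}=(a+b)\,\lambda_g\lambda_{g-1}.
\end{equation}

\begin{lm}\label{vanish}
For $m\geq 2$, the class $\psi^{m-2}\,\Gamma_{2g-m}$ integrates to zero over
every cycle in $Z_1\setminus Y_m$.
\end{lm}

\begin{proof}
The closed set $Z_1\setminus Y_m$ is a union of strata, so its cycles are
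rational combinations of push-forwards by the gluing maps of these strata. It is
therefore enough to show that a stratum of $Z_1$ with
$\xi^*(\psi^{m-2}\Gamma_{2g-m})\neq0$ lies in $Y_m$.

Suppose the curves of the stratum have $n$ tails, and the dual graph has first
Betti number $e$ and $u$ vertices of positive genus. The class $\xi^*\psi$ comes
from $\M_{0,n+1}$, which has dimension $n-2$. So $m\leq n$. Every tail has
positive arithmetic genus, so $n\leq e+u$. By (ii) and (\ref{top}), the class
$$\xi^*\Gamma=(ab)^e\prod_v\Lambda_{g_v}(a)\Lambda_{g_v}(b)$$
vanishes in degrees above $\sum_{g_v>0}(2g_v-1)=2g-2e-u$. So $2e+u\leq m$.
Altogether,
$$m\leq n\leq e+u\leq 2e+u\leq m.$$
Hence there are $m$ tails, and each is a tree with just one component of
positive genus. By stability, such a tail has no other component.
\end{proof}

The contribution of a single tail of genus $g$ will be governed by the number
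$$\ell_g=\int_{\M_{g,1}}\lambda_g\lambda_{g-1}\,\frac{c(\E^*)}{1-\psi}.$$

\begin{pr}\label{expo}
$$1+\sum_{g\geq1}t^{2g}\int_{\M_{g,1}}
\Lambda_g(a)\Lambda_g(b)\,\frac{c(\E^*)}{1-\psi}
=\exp\Big((a+b)\sum_{g\geq1}\ell_g\,t^{2g}\Big).$$
\end{pr}

\begin{proof}
Since $\Gamma_{2g}=0$, it suffices to prove, for $1\leq m\leq 2g$,
\begin{equation}\label{term}
\int_{\M_{g,1}}\Gamma_{2g-m}\,\frac{c(\E^*)}{1-\psi}
=\frac{(a+b)^m}{m!}\sum_{\substack{g_1+\dots+g_m=g\\ g_i>0}}
\ell_{g_1}\cdots\ell_{g_m}.
\end{equation}
For $m=1$, this follows from (\ref{top}) and the definition of $\ell_g$.

Let $m\geq2$. The component of $c(\E^*)/(1-\psi)$ which enters (\ref{term}) has
degree $g-2+m$, and equals
$$\psi^{m-2}\big(\psi^g-\lambda_1\psi^{g-1}+\dots+(-1)^g\lambda_g\big)
=\psi^{m-2}\,c_g(\E^*\otimes\LL).$$
By Lemma \ref{open}, the excess formula applies to $Y_m\subset Z_1$. By Lemma
\ref{vanish}, classes on $Z_1\setminus Y_m$ do not contribute. The gluing maps
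from the products
$$D(g_1,\dots,g_m)=\M_{0,m+1}\times\M_{g_1,1}\times\dots\times\M_{g_m,1}$$
together restrict to an \'etale cover of $Y_m$ of degree $m!$, given by ordering
the tails. The left side of (\ref{term}) is therefore
$$\frac1{m!}\sum_{\substack{g_1+\dots+g_m=g\\ g_i>0}}\
\int_{D(g_1,\dots,g_m)}\psi^{m-2}\;\Gamma_{2g-m}\;
\frac{c(\E^*\otimes\LL)}{c(N)}.$$
By (iii), the factor $\psi^{m-2}$ replaces $\M_{0,m+1}$ by a point. Then $\LL$
and the tangent lines to $X$ at the nodes become trivial. On
$\prod_i\M_{g_i,1}$, (ii) and (\ref{top}) give
$$\frac{c(\E^*\otimes\LL)}{c(N)}=\prod_{i=1}^m\frac{c(\E_i^*)}{1-\psi_i},
\qquad
\Gamma_{2g-m}=\prod_{i=1}^m(a+b)\,\lambda_{g_i}\lambda_{g_i-1},$$
where the $i$th factor of each product comes from $\M_{g_i,1}$. The integral is
thus $(a+b)^m\ell_{g_1}\cdots\ell_{g_m}$, which proves (\ref{term}).
\end{proof}

\section{\bf{Relations via double poles}}

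\subsection{Hyperelliptic curves}
We now take $d=2$.

\begin{pr}\label{hyper}
For $g\geq1$,
$$\int_{\M_{g,1}}\frac{\psi^{2g-1}\,c(\E^*)}{(1-\psi)(1-2\psi)}
=\frac1{2^{2g}(2g+1)!}.$$
\end{pr}

\begin{proof}
Since $c(J_2)=(1-\psi)(1-2\psi)$, the definition of Segre classes shows that the
left side equals
\begin{equation}\label{W}
\int_{P_2}\psi^{2g-1}\,c_g\big(\E^*\otimes\oh_{P_2}(1)\big).
\end{equation}

Let $H\subset Z_2$ be the open substack where $C$ is nonsingular. There $f$ has
degree 2, so $(C,p,f)$ is given by
$$y^2=(x-x_1)\cdots(x-x_{2g+1}),\qquad p=\infty,\qquad f=x,$$
with the $x_i$ distinct. We may normalize $x_1=0$ and $x_2=1$. A first order
deformation of $(C,p,f)$ is again a double cover ramified at $p$, so it has the
same form with $x_3,\dots,x_{2g+1}\in\com[\epsilon]$. Hence $H$ has dimension
$2g-1$, and its tangent spaces are no larger. So $H$ is nonsingular of
codimension $g$ in $P_2$. By (iv), the Chern class in (\ref{W}) is the sum of
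$[\overline H]$ and a cycle in $Z_2\setminus H$.

We claim that $\psi^{2g-1}$ integrates to zero over every irreducible cycle $B$
in $Z_2\setminus H$. By (ii), on a finite cover of $B$ the class $\psi$ is
pulled back from the moduli space of the general curve $X$ with its special
points. It suffices to show that this pointed curve depends on at most $2g-2$
parameters. The function $f$ has degree 1 or 2 on $X$, so it has at most $2h+1$
finite branch values. By (\ref{pieces}), it takes at most $g-h$ values on the
pieces. Also $h<g$, because the singular curve $C$ has at least one piece. In
all, we obtain at most
$$(2h+1)+(g-h)\leq 2g$$
complex numbers. They determine $X$ and its special points up to finitely many
choices, and they matter only up to affine transformations of $\com$. The claim
follows.

It remains to integrate $\psi^{2g-1}$ over $\overline H$. Let $A$ be the stack
of admissible double covers of stable genus 0 curves with $2g+2$ ordered branch
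points [HM]. It is proper, and has degree $1/2$ over $\M_{0,2g+2}$ because of
the covering involution. Mark the point $p$ over the first branch point and
stabilize. The resulting map $A\to\M_{g,1}$ forgets the order of the other
branch points, so it sends $[A]$ to $(2g+1)!$ times the image of
$[\overline H]$.

Every rational component of an admissible double cover contains at least two
nodes. Indeed, if it has degree 1 over its image, all special points of the
image are nodes. If it has degree 2, there are just two branch points, so the
image has a third special point which is a node with two preimages.
Consequently, stabilization only contracts unmarked rational chains to nodes,
and changes nothing near $p$. As the cover is simply ramified at $p$, the class
$2\psi$ on $A$ is the pull-back of $\psi_1$ from $\M_{0,2g+2}$. By (iii), the
integral (\ref{W}) equals
\[
\frac1{2\,(2g+1)!}\int_{\M_{0,2g+2}}\Big(\frac{\psi_1}2\Big)^{2g-1}
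=\frac1{2^{2g}(2g+1)!}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\ell(t)=\sum_{g\geq1}\ell_g t^{2g}$. By (\ref{factor}) and Proposition
\ref{expo} with $(a,b)=(k,1)$,
$$F(t,k)=e^{(k+1)\,\ell(t)}.$$
In particular, $F(t,-1)=1$. Since
$$\frac{\psi}{(1-\psi)(1-2\psi)}=\sum_{i\geq0}(2^i-1)\,\psi^i,$$
the integral in Proposition \ref{hyper} is
$$\sum_{i=0}^g(-1)^{g-i}(2^i-1)\int_{\M_{g,1}}\psi^{2g-2+i}\lambda_{g-i}.$$
This is $(-1)^g$ times the coefficient of $t^{2g}$ in $F(t,-2)-F(t,-1)$.
Therefore
$$e^{-\ell(t)}=F(t,-2)=\sum_{g\geq0}\frac{(-1)^g\,t^{2g}}{2^{2g}(2g+1)!}
=\frac{\sin(t/2)}{t/2},$$
and the theorem follows on raising both sides to the power $-(k+1)$. \qed

\end{document}
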